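# The Lane–Emden threshold on manifolds of polynomial growth, without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Luca, Muratori and Soave found a critical exponent for radial solutions of $-\Delta u=u^q$ on rotationally symmetric manifolds of polynomial volume growth. We remove symmetry on both sides of this exponent. Up to and including it, we prove a Liouville theorem for all positive solutions on manifolds carrying a suitable expanding vector field. Above it, we construct infinitely many solutions on Cartan–Hadamard manifolds under curvature assumptions alone. We also give models that have a positive solution but no radial one.

## 1. Known results and new results

Let $(M^n,g)$ be complete, connected and noncompact, with $n\ge2$, and let $r$ be the distance from a point $o$. A *solution* means a classical solution of

$$-\Delta u=u^q,\qquad u>0\ \text{ on } M,\qquad q>1. \tag{1}$$

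No condition at infinity is imposed. Put $q_S=\frac{n+2}{n-2}$, with $q_S=\infty$ if $n=2$. For $\alpha>1$ put

$$a=\frac2{q-1},\qquad N=2a+2,\qquad m=\alpha(n-1)+1,\qquad q_\alpha=\frac{m+2}{m-2}.$$

Thus $q<q_S$ means $N>n$, and $q\le q_\alpha$ means $N\ge m$.

A *model* is a manifold with metric $dr^2+\psi(r)^2g_{S^{n-1}}$. On a model we write

$$V(r)=\int_0^r\psi^{n-1},\qquad \Theta=(n-1)\frac{\psi'V}{\psi^n}.$$

### Previous results

For models with $\psi\asymp r^\alpha$ at infinity, De Luca, Muratori and Soave [DMS] proved the following.

- For $q_\alpha<q<q_S$ there is a radial solution (Theorem 1.7).
- For $\frac m{m-2}<q\le q_\alpha$ there is no *radial* solution if
$$\Theta\le \frac12+\frac1{q+1}=\frac{N-1}N. \tag{2}$$
At $q=q_\alpha$ they also require $\psi'\sim c\,r^{\alpha-1}$ (Theorem 1.10).
- For each $\frac m{m-2}<q<q_\alpha$, some Cartan–Hadamard model has a solution (Theorem 1.13). So nonexistence in this range needs a hypothesis beyond asymptotics.

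For $q\ge q_S$, Cartan–Hadamard models have radial solutions [BFG, MS].

The Liouville theorems known to me for arbitrary solutions do not reach the range $\frac m{m-2}<q\le q_\alpha$ when the curvature is of order $-r^{-2}$. Gidas and Spruck [GS] assume $\mathrm{Ric}\ge0$. The volume criterion of Grigor'yan and Sun [GrS] and its recent integral form (see [QS]) concern supersolutions and stop at $\frac m{m-2}$. The results of [CFP, WWZ] need a Sobolev inequality and a small matching integral norm of $\mathrm{Ric}_-$. Here the subcritical Sobolev inequalities fail and $\mathrm{Ric}_-\notin L^{n/2}$.

### New results

We use one of two background assumptions.

**(R)** $\mathrm{Ric}\ge -C(1+r)^{-2}g$ for some $C$.

**(R′)** $M$ is a model with $\psi\ge cr$ and $|\psi'/\psi|\le C/r$ for $r\ge1$, where $c,C>0$.

For a vector field $X$, let $D=\operatorname{div}X$, and let $S$ be the symmetric form with $S(\xi,\xi)=\langle\nabla_\xi X,\xi\rangle-|\xi|^2$.

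**Theorem 1 (nonexistence).** *Let $1<q<q_S$, and assume (R) or (R′). Suppose that $X$ is a smooth vector field with bounded $\nabla X$ such that:*

*(X1) $D\ge N$ and $S\ge\frac12(D-N)g$, and one of these inequalities is strict at some point;*

*(X2) outside a compact set, the trace of $S$ on every 2-plane containing $X$ is at least some fixed $\delta>0$.*

*Then (1) has no solution.*

**Corollary 2.** *Equation (1) has no solution, radial or not, in each of the following cases.*

*(a) $M$ is a Cartan–Hadamard model, $q<q_S$, and (2) holds.*

*(b) $M$ is a model with $\psi\ge cr$, $q<q_S$, and $\frac{n-1}N\le\Theta\le\frac{N-1}N$.*

*(c) $M$ is any Cartan–Hadamard manifold with $\mathrm{Ric}\ge-(n-1)\alpha(\alpha-1)r^{-2}g$ on $M\setminus\{o\}$, and $q+1\le\frac{2n}{m-2}$.*

Parts (a) and (b) include the endpoint $q=q_\alpha$ and need no power asymptotics for $\psi$. The proof of (c) also shows that (2) is not necessary for nonexistence, a question raised in [DMS].

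**Theorem 3 (existence).** *Let $M$ be a Cartan–Hadamard manifold satisfying (R). Suppose that its radial sectional curvatures satisfy $r^2K\to-\alpha(\alpha-1)$ uniformly as $r\to\infty$, with $\alpha>1$. Then for every $q>q_\alpha$, equation (1) has infinitely many solutions with $u\asymp(1+r)^{-a}$. If $M$ is a model, there are such solutions that are not radial about any point.*

For these manifolds [DMS, Theorem 1.6] gives only supersolutions. The introduction of [DMS] asks whether all solutions on Cartan–Hadamard models are radial when $q\ge q_S$. Theorem 3 shows that they are not. Our solutions have $\int u^{q+1}=\infty$, so we say nothing about the finite-energy version of that question.

**Corollary 4 (exact threshold).** *Let $M$ be as in Theorem 3. Suppose that it carries a smooth field $X$ with bounded $\nabla X$ such that $D=m$, $S\ge0$, $S>0$ at some point, and (X2) holds. Then (1) has a solution if and only if $q>q_\alpha$.*

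Section 4 gives examples that are not models. The last theorem shows that the lower bound on $\Theta$ in Corollary 2(b) cannot be dropped.

**Theorem 5.** *Let $n\ge5$, $q=q_S-\varepsilon$ and $\alpha=1+\varepsilon^2$, with $\varepsilon>0$ small, so that $\frac m{m-2}<q<q_\alpha$. There is a smooth model with $\psi'>0$ and $\psi'\sim c\,r^{\alpha-1}$ which satisfies (2) and on which (1) has a finite-energy solution. By [DMS, Theorem 1.10], it has no radial solution.*

## 2. Universal bounds

**Lemma 6.** *Let $1<q<q_S$ and assume (R) or (R′). For large $r$ and $R$, every solution satisfies*

$$u+r|\nabla u|\le Cr^{-a},\qquad \int_{B_{2R}\setminus B_R}|\nabla^2u|^2\le CR^{-2a-4}\operatorname{Vol}(B_{4R}). \tag{3}$$

*Proof under (R).* We use Lu's estimate [Lu, Theorem 1.2]. If $q<q_S$, $\mathrm{Ric}\ge-Kg$, and $u$ is a positive solution on $B(x,2\varrho)$, then

$$|\nabla u|^2/u^2+u^{q-1}\le C(n,q)(K+\varrho^{-2})\quad\text{on }B(x,\varrho).$$

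The estimate is stated there with a global curvature bound. Its proof is a maximum principle argument with a cutoff supported in the ball, and uses the bound only on that ball.

Taking $\varrho=r(x)/4$ gives the first estimate in (3). For the second, integrate Bochner's formula

$$\tfrac12\Delta|\nabla u|^2=|\nabla^2u|^2-qu^{q-1}|\nabla u|^2+\mathrm{Ric}(\nabla u,\nabla u)$$

against the square of a Lipschitz cutoff supported in $B_{4R}\setminus B_{R/2}$, and absorb the cross term.

*Proof under (R′).* Around $x=(r_0,\theta_0)$ use coordinates $r=r_0+y_1$ and $\theta=\exp_{\theta_0}(y'/\psi(r_0))$. For a small fixed $c'$, the metric coefficients on $|y|\le c'r_0$ are uniformly elliptic, with first derivatives $O(1/r_0)$. We rescale as in [PQS].

Suppose that $r(x_k)^au(x_k)\to\infty$. In the chart at $x_k$, let $y_k$ maximize $(c'r(x_k)-|y|)^au(y)$. Put $\lambda_k=u(y_k)^{-1/a}$ and $L_k=(c'r(x_k)-|y_k|)/\lambda_k$. Then $L_k\to\infty$.

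The functions $\lambda_k^au(y_k+\lambda_kz)$ equal $1$ at $z=0$ and are at most $2^a$ on $|z|\le L_k/2$. Along a subsequence, the rescaled metrics converge in $C^1_{\rm loc}$ to a constant metric. Elliptic estimates then give a solution of (1) on $\mathbb R^n$. This contradicts [GS], or parabolicity if $n=2$.

Hence $u\le Cr^{-a}$. Interior $W^{2,p}$ estimates in the same charts give the gradient bound. They also bound the mean of $|\nabla^2u|^2$ on balls of radius $c''r$ by $Cr^{-2a-4}$. A Vitali covering finishes the proof. ∎

On a Cartan–Hadamard manifold, (R) implies $|\mathrm{Sec}|\le C(1+r)^{-2}$, and the second argument applies in harmonic coordinates. So the corollaries do not depend on [Lu].

## 3. Proof of Theorem 1

We start from a Pohozaev identity with a general vector field, as in [PS]. At the endpoint, the bounds (3) only show that its flux at infinity is bounded. We will show that the flux is nonpositive. This imitates the sign of the Pohozaev invariant of Fowler solutions in [CGS].

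Suppose that $u$ is a solution. Put $\rho=|X|$. Along a unit-speed geodesic $\gamma$ we have $\frac d{dt}\langle X,\dot\gamma\rangle\ge1$. Since $\nabla X$ is bounded,

$$r-C\le\rho\le C(1+r),\qquad |\nabla\rho|\le C.$$

Where $\rho>0$, put $\tau=\log\rho$, $e=X/\rho$ and $b=S(e,e)$. Then $X\tau=1+b$ and $0\le D-N\le2b$.

### Step 1. An almost invariant measure

Let $d\nu=\rho^{-N}dV$. We have

$$\operatorname{div}(\rho^{-N}X)=-\theta\rho^{-N},\qquad \theta=Nb-(D-N)\in[(N-2)b,\,Nb]. \tag{4}$$

Test (4) with $\chi(\tau)$, where $\chi$ rises linearly from $0$ to $1$ on $[0,1]$, equals $1$ on $[1,T]$, and falls linearly to $0$ on $[T,T+1]$. This gives

$$\int_{\{T<\tau<T+1\}}(1+b)\,d\nu+\int\theta\chi(\tau)\,d\nu=\int_{\{0<\tau<1\}}(1+b)\,d\nu.$$

Since $N>2$, it follows that

$$\nu\{T<\tau<T+1\}\le C,\qquad \operatorname{Vol}(B_R)\le CR^N,\qquad b\in L^1(\nu). \tag{5}$$

Here and below, $\nu$-integrability refers to the complement of a large compact set.

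Fix $0\le\zeta\in C_c^\infty(1,2)$ with $\int\zeta=1$, and define

$$[f]_T=\frac1T\int f\,\zeta(\tau/T)\,d\nu.$$

As $T\to\infty$, these averages have three properties:

- $[1]_T\le C$.
- $[|f|]_T\to0$ if $f\in L^1(\nu)$ or $f\in L^2(\nu)$.
- $[Xf]_T\to0$ if $f$ is bounded and $C^1$.

The first two follow from (5) and Cauchy–Schwarz. For the third, (4) and (5) give

$$T[Xf]_T=\int f\Big(\theta\,\zeta(\tau/T)-\frac{1+b}T\,\zeta'(\tau/T)\Big)d\nu=O(1).$$

### Step 2. The Pohozaev identity

Let

$$J=(Xu+au)\nabla u-\Big(\frac{|\nabla u|^2}2-\frac{u^{q+1}}{q+1}\Big)X.$$

Using (1) and $a=\frac{N-2}2=\frac N{q+1}$, we find

$$\operatorname{div}J=Q:=S(\nabla u,\nabla u)-\frac{D-N}2|\nabla u|^2+\frac{D-N}{q+1}u^{q+1}\ge0.$$

The function $u$ is not constant on any open set, so the strictness in (X1) gives $Q\not\equiv0$. Testing with $\eta_T=\int_{\tau/T}^\infty\zeta$ gives

$$\int\eta_TQ\,dV=\big[\rho^N\langle J,\nabla\tau\rangle\big]_T. \tag{6}$$

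The right side is bounded by (3). Hence $0<\int Q\,dV<\infty$.

Write $\nabla u=\rho^{-2}(Xu)X+Z$ with $Z\perp X$. Outside a compact set, (X2) and $S\ge0$ give

$$\delta|Z|^2\le S(Z,Z)+b|Z|^2\le2S(\nabla u,\nabla u)+3b|\nabla u|^2\le2Q+Cb\rho^{-N}.$$

Thus the bounded function $z=\rho^{a+1}|Z|$ lies in $L^2(\nu)$.

Define the bounded functions

$$v=\rho^au,\qquad w=\rho^a(Xu+au),\qquad H=\frac{w^2}2-\frac{a^2v^2}2+\frac{v^{q+1}}{q+1}.$$

Then $J=\rho^{-N}HX+\rho^{-a}wZ-\frac12|Z|^2X$, so that $\rho^N\langle J,\nabla\tau\rangle=H+O(b+z)$. By (6),

$$\lim_{T\to\infty}[H]_T=\int Q\,dV>0. \tag{7}$$

### Step 3. An averaged ordinary differential equation

We have $Xv=w+abv$ and $\nabla u=\rho^a(w-av)\,\rho^{-N}X+Z$. Take the divergence, and use (4) and $u^q=\rho^{a-N}v^q$. This gives

$$\mathcal R:=Xw-a^2v+v^q=-\rho^{N-a}\operatorname{div}Z+O(b). \tag{8}$$

Let $\phi$ be a $C^1$ function of $(v,w)$ which is bounded together with its first derivatives. Then $\rho|\nabla\phi|\le C(1+\rho^{a+2}|\nabla^2u|)$. By (3) and (5),

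$$\int_{\{T<\tau<2T\}}(1+\rho|\nabla\phi|)^2\,d\nu\le CT.$$

Integration by parts and Cauchy–Schwarz give

$$\big|[\phi\rho^{N-a}\operatorname{div}Z]_T\big|=\frac1T\Big|\int\big\langle Z,\nabla\big(\phi\rho^{-a}\zeta(\tau/T)\big)\big\rangle dV\Big|\le\frac CT\int_{\{T<\tau<2T\}}z\,(1+\rho|\nabla\phi|)\,d\nu\le\frac C{\sqrt T}.$$

With (8), we obtain

$$[\phi\mathcal R]_T\to0. \tag{9}$$

### Step 4. The sign of the flux

On $\{v>0\}$ define

$$\Psi(v,w)=-H_+^3\arctan(w/v).$$

This function is $C^2$. It is bounded on bounded sets together with its first two derivatives, because $H=O(v^2+w^2)$ and $|dH|=O(|v|+|w|)$ at the origin.

The function $H$ is constant along the planar field $(w,\,a^2v-v^q)$. Therefore, on the bounded range of $(v,w)$,

$$w\Psi_v+(a^2v-v^q)\Psi_w=H_+^3\,\frac{w^2-a^2v^2+v^{q+1}}{v^2+w^2}\ge\frac{2H_+^4}{v^2+w^2}\ge cH_+^4.$$

It follows that

$$cH_+^4\le X\big(\Psi(v,w)\big)-\Psi_w\mathcal R+Cb.$$

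By Step 1 and (9), the average of each term on the right tends to zero. Hence $[H]_T\le C[H_+^4]_T^{1/4}\to0$, which contradicts (7). ∎

## 4. Corollaries and examples

*Proof of Corollary 2(b).* Take $X=h\,\partial_r$ with $h=NV/V'$. It is smooth, being the gradient of the radial solution of $\Delta f=N$, and $D=N$. The radial and tangential eigenvalues of $S$ are

$$s_1=h'-1=N-1-N\Theta,\qquad s_2=\frac{h\psi'}\psi-1=\frac{N\Theta}{n-1}-1.$$

Both are nonnegative, and $s_1+(n-1)s_2=N-n>0$. So $\nabla X$ is bounded, and $s_1+s_2\ge\frac{N-n}{n-1}$, which is (X2). At the pole, $S=(\frac Nn-1)g>0$. Finally, $h\ge r$ gives $0<\psi'/\psi\le N/r$, so (R′) holds. Theorem 1 applies.

*Proof of (a).* Here $\psi$ is convex. Thus $\psi\ge r$ and $\psi^n=n\int_0^r\psi^{n-1}\psi'\le n\psi'V$. Hence $\Theta\ge\frac{n-1}n>\frac{n-1}N$, and (b) applies.

*Proof of (c).* The function $x=r\Delta r/(n-1)$ tends to $1$ at $o$. It satisfies the Riccati inequality $r\partial_rx\le x-x^2+\alpha(\alpha-1)$. Hence $r\Delta r\le m-1$.

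Take $X=\frac Nn\,r\nabla r$. Then $N\le D\le Nm/n$, and Hessian comparison gives $S\ge(\frac Nn-1)g>0$. In particular $\nabla X$ is bounded and (X2) holds. Condition (X1) follows from

$$\frac Nn-1\ge\frac12\Big(\frac{Nm}n-N\Big),$$

which is equivalent to $q+1\le\frac{2n}{m-2}$. ∎

**Condition (2) is not necessary.** Let $n<m<n+1$ and $q+1=\frac{2n}{m-2}$. Then $\frac m{m-2}<q<q_\alpha$. For $\psi_k=r(1+r^{2k})^{(\alpha-1)/(2k)}$, the ratio $r\psi_k'/\psi_k$ increases from $1$ to $\alpha$. So $\psi_k$ is convex, (R′) holds, and $r\Delta r\le m-1$. The proof of (c) shows that there is no solution. However, (2) fails for large $k$, since

$$\lim_{r\downarrow1}\lim_{k\to\infty}\Theta_k(r)=\frac{m-1}n>\frac12+\frac{m-2}{2n}=\frac12+\frac1{q+1}.$$

*Proof of Corollary 4.* If $q\le q_\alpha$, then $N\ge m$ and Theorem 1 applies to $\frac NmX$. If $q>q_\alpha$, use Theorem 3. ∎

**Examples for Corollary 4.** Take the model of [DMS, §4.2] with $\psi/\psi'=(r+(\alpha-1)\arctan r)/\alpha$. It satisfies (2) at $q=q_\alpha$ and the hypotheses of Theorem 3. Its curvature is strictly negative away from $o$.

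Replace its metric by $dr^2+\psi^2\gamma_r$. Here $\gamma_r$ is any smooth family of metrics on the sphere which has the round volume form, is round for $r\notin(1,2)$, and is $C^2$-close to the constant round family. The new manifold still satisfies the hypotheses of Theorem 3. For $X=(mV/V')\partial_r$, the divergence and the radial eigenvalue of $S$ are unchanged. The tangential eigenvalues were at least $\frac mn-1$, so they remain uniformly positive. Thus Corollary 4 applies.

## 5. Proof of Theorem 3

We perturb a widely spread, slowly decaying radial profile, as Dávila, del Pino and Musso [DPM] did in Euclidean exterior domains. Separation of variables is not available here. We instead smooth the data by the heat flow of each geodesic sphere, and then solve a Cauchy problem outwards.

### 5.1. Geometry and the approximate solution

Write $g=dr^2+g_r$. We have $|\mathrm{Sec}|\le C(1+r)^{-2}$. Every solution $x\ge1$ of $rx'=x-x^2+\alpha(\alpha-1)+o(1)$ tends to $\alpha$. So Hessian comparison gives $r\partial_rg_r=(2\alpha+o(1))g_r$ uniformly. Hence, for each fixed $\Lambda\ge1$,

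$$r\Delta r\to m-1,\qquad g_r=(1+o(1))(r/s)^{2\alpha}g_s\quad\text{for } s\le r\le2\Lambda s,\ s\to\infty, \tag{10}$$

in the sense of quadratic forms.

Let $U''+\frac{m-1}sU'+U^q=0$, with $U(0)=1$ and $U'(0)=0$. Fowler's substitution $y(t)=e^{at}U(e^t)$ gives

$$\ddot y+c_1\dot y-c_2y+y^q=0,\qquad c_1=m-2-2a,\quad c_2=a(m-2-a).$$

Both constants are positive because $q>q_\alpha$. The energy $\frac12\dot y^2-\frac{c_2}2y^2+\frac{y^{q+1}}{q+1}$ decreases strictly from its limit $0$ at $-\infty$. So $y$ stays positive, and $(y^{q-1},\dot y)\to(c_2,0)$ as $t\to\infty$. Thus $U\asymp(1+s)^{-a}$ and $|U'|\le Cs(1+s)^{-a-2}$.

For large $R$ put

$$U_R=R^{-a}U(r/R),\qquad P=qU_R^{q-1}\le C(R+r)^{-2},\qquad L=\Delta+P.$$

Let $\mathcal X$ and $\mathcal Y$ be the Banach spaces of continuous functions on $M$ with norms

$$\|\phi\|_{\mathcal X}=\sup\,(R+r)^a|\phi|,\qquad \|f\|_{\mathcal Y}=\sup\,(1+r)(R+r)^{a+1}|f|.$$

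All constants below are independent of $R$. Equations are understood in the sense of distributions.

### 5.2. The Green operator

**Lemma 7.** *Let $R$ be large, $\|f\|_{\mathcal Y}\le1$, and let $Y$ be a continuous vector field with $|Y|\le(R+r)^{-a-1}$. The minimal Green operator $G$ of $-\Delta$ satisfies*

$$|Gf|+(1+r)|\nabla Gf|+|G\operatorname{div}Y|\le C(R+r)^{-a},$$

*where $G\operatorname{div}Y(x):=-\int\langle\nabla_yG(x,y),Y(y)\rangle\,dV(y)$.*

*Proof.* We have $r\Delta r\ge1$ everywhere, and $r\Delta r\to m-1>a+1$. So for large $R$,

$$-\Delta(R+r)^{-a}=\frac{a}{r(R+r)^{a+1}}\Big(r\Delta r-\frac{(a+1)r}{R+r}\Big)\ge\frac c{(1+r)(R+r)^{a+1}}.$$

This shows that $G$ exists and bounds $Gf$. Interior estimates in harmonic coordinates at scale $1+r$ bound $\nabla Gf$.

Fix $x$, and put $\varrho=(1+r(x))/2$ and $d=d(x,\cdot)$. The Cheng–Yau gradient estimate gives

$$|\nabla_yG|\le CG\,\big((1+r)^{-1}+d^{-1}\mathbf 1_{\{d<\varrho/2\}}\big).$$

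The contribution of the first term is controlled by the bound on $Gf$.

For the second, take a smooth $\omega$ with $\omega(t)=1-t$ on $[0,\frac12]$ and $\omega=0$ on $[1,\infty)$. Since $1/d\le\Delta d\le C/d$ on $\{d<\varrho\}$,

$$d^{-1}\mathbf 1_{\{d<\varrho/2\}}\le-\Delta\big(\varrho\,\omega(d/\varrho)\big)+C\varrho^{-1}\mathbf 1_{\{d<\varrho\}}.$$

Integrating against $G(x,\cdot)$ gives

$$\int_{\{d<\varrho/2\}}\frac Gd\le\varrho+\frac C\varrho\int_{\{d<\varrho\}}G.$$

On $\{d<\varrho\}$ we have $1+r\asymp\varrho$ and $R+r\asymp R+r(x)$. Multiply by $(R+r(x))^{-a-1}$ and use the bound on $Gf$ again. ∎

### 5.3. A right inverse for $L$

**Proposition 8.** *For large $R$ there is a linear map $\mathcal T:\mathcal Y\to\mathcal X$ with $L\mathcal Tf=f$ and $\|\mathcal T\|\le C$. It commutes with the isometries fixing $o$.*

*Proof.* We choose $\varepsilon$ small, then $\Lambda$ large, then $R$ large. The constants $C_\varepsilon$ do not depend on $\Lambda$, and $o(1)$ refers to $R\to\infty$ with $\varepsilon,\Lambda$ fixed. Let $\|f\|_{\mathcal Y}\le1$ and $F=PGf$.

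**Smoothing.** Let $A_s$ be the Laplacian of the metric $\gamma_s=s^{-2}g_s$ on $S^{n-1}$, for $s\ge1$. By the Gauss equation, these metrics have a uniform lower Ricci bound. So for $0<t\le1$, in supremum norms,

$$\sqrt t\,\|\nabla e^{tA_s}\xi\|+t\|A_se^{tA_s}\xi\|\le C\|\xi\|,\qquad \|e^{tA_s}\xi-\xi\|\le C\sqrt t\,\|\nabla\xi\|. \tag{11}$$

These bounds are standard. The gradient bound is the Bakry–Émery estimate. For the heat kernel $p_t$, the Li–Yau inequality gives $\partial_tp_t\ge-Cp_t/t$, and $\int\partial_tp_t=0$, so $\int|\partial_tp_t|\le C/t$. The last bound follows from $\int d^2p_t\le Ct$, a consequence of Laplacian comparison.

Fix a smooth $0\le\chi\le1$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put

$$h(s,\cdot)=\chi\big(s/(\varepsilon R)\big)\,e^{\varepsilon^2A_s}F(s,\cdot).$$

Lemma 7 gives $|F|+|\nabla F|_{\gamma_s}\le C(R+s)^{-a-2}$ on the sphere of radius $s$. So the cutoff costs at most $C(1+2\varepsilon R)/R$ in $\mathcal Y$, and by (11) the smoothing costs at most $C\varepsilon$. Thus

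$$\|h-F\|_{\mathcal Y}\le C\varepsilon. \tag{12}$$

Splitting the heat operator into $j+1$ equal factors, we also get

$$|A_s^jh|+|\nabla A_s^jh|_{\gamma_s}\le\big(C_\varepsilon(j+1)\big)^{j+1}s^{-a-2},\qquad j\ge0. \tag{13}$$

**The radial Cauchy kernel.** Let $\ell=\partial_r^2+\frac{m-1}r\partial_r+P$. Let $k_0(\cdot,s)$ solve $\ell k_0=0$ with $k_0(s,s)=0$ and $\partial_rk_0(s,s)=1$. In the variable $t=\log(r/R)$, the function $z=r^ak_0$ solves

$$\ddot z+c_1\dot z+(qy^{q-1}-c_2)z=0. \tag{14}$$

The last coefficient tends to $(q-1)c_2>0$. So (14) is uniformly exponentially stable on $t\ge\log\varepsilon$. Hence there is $\sigma>0$ such that, for $\varepsilon R\le s\le r$,

$$\frac{|k_0(r,s)|}{\min\{1,\log(r/s)\}}+r|\partial_rk_0(r,s)|\le C_\varepsilon\,s\,(s/r)^{a+\sigma}. \tag{15}$$

Put $\beta=\alpha-1>0$ and define

$$k_{j+1}(r,s)=\int_s^rk_0(r,t)\,t^{-2}(s/t)^{2\beta}k_j(t,s)\,dt.$$

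Then $\ell k_{j+1}=r^{-2}(s/r)^{2\beta}k_j$. Write $k_j$ as an iterated integral over $s<t_1<\dots<t_j<r$, apply (15), and set $x_i=\log(t_i/s)$ and $x_0=0$. Since

$$\int_{0<x_1<\dots<x_j}\prod_{i=1}^j(x_i-x_{i-1})e^{-2\beta x_i}\,dx=\prod_{i=1}^j(2\beta i)^{-2},$$

we obtain

$$|k_j|+r|\partial_rk_j|\le\frac{C_\varepsilon^{j+1}}{(j!)^2}\,s\,(s/r)^{a+\sigma}. \tag{16}$$

This is where $\alpha>1$ is essential.

**The Cauchy problem for a frozen metric.** For $r\ge s\ge\varepsilon R$ define

$$\phi_s(r,\cdot)=\sum_{j\ge0}k_j(r,s)(-A_s)^jh(s,\cdot),$$

and put $\phi_s=0$ for $s<\varepsilon R$. By (13) and (16), the series converges together with the derivatives used below, and

$$|\phi_s|+r|\partial_r\phi_s|+|\nabla\phi_s|_{\gamma_s}+|A_s\phi_s|\le C_\varepsilon\,s^{-1}r^{-a}(s/r)^\sigma. \tag{17}$$

The metric $\hat g=(r/s)^{2\alpha}g_s$ on the sphere has Laplacian $r^{-2}(s/r)^{2\beta}A_s$. So the recursion for $k_j$ gives

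$$\ell\phi_s+\Delta_{\hat g}\phi_s=0,\qquad \phi_s(s,\cdot)=0,\qquad\partial_r\phi_s(s,\cdot)=h(s,\cdot).$$

**Superposition.** Put $\eta_s(r)=1-\chi(r/(\Lambda s))$ and $\phi=\int_0^r\eta_s\phi_s\,ds$. This function vanishes for $r\le\varepsilon R$, and $\|\phi\|_{\mathcal X}\le C_\varepsilon$ by (17).

Let $\vartheta=dV_{\hat g}/dV_{g_r}$. Then

$$\Delta_{g_r}\phi_s=\vartheta\Delta_{\hat g}\phi_s+\operatorname{div}\big(\nabla^{g_r}\phi_s-\vartheta\nabla^{\hat g}\phi_s\big).$$

The divergence of a tangential field is the same for $g_r$ and for $g$. Since $L=\ell+(\Delta r-\frac{m-1}r)\partial_r+\Delta_{g_r}$, we get $L\phi=h+f_1+\operatorname{div}Y$, where

$$f_1=\int_0^r\Big\{[\ell,\eta_s]\phi_s+\Big(\Delta r-\frac{m-1}r\Big)\partial_r(\eta_s\phi_s)+\eta_s(\vartheta-1)\Delta_{\hat g}\phi_s\Big\}ds,$$

$$Y=\int_0^r\eta_s\big(\nabla^{g_r}\phi_s-\vartheta\nabla^{\hat g}\phi_s\big)\,ds.$$

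Both are continuous and vanish for $r\le\varepsilon R$. The commutator $[\ell,\eta_s]$ vanishes unless $\Lambda s\le r\le2\Lambda s$. Therefore (10) and (17) give

$$|f_1|\le\big(C_\varepsilon\Lambda^{-\sigma}+o(1)\big)r^{-a-2},\qquad |Y|\le o(1)\,r^{-a-1}.$$

Set $\mathcal T_0f=-Gf+\phi+G\operatorname{div}Y$. This is linear in $f$, and $\|\mathcal T_0\|\le C_\varepsilon$ for large $R$. Moreover,

$$L\mathcal T_0f-f=(h-F)+f_1+PG\operatorname{div}Y.$$

By (12) and Lemma 7, the right side has $\mathcal Y$-norm at most $C\varepsilon+C_\varepsilon\Lambda^{-\sigma}+o(1)$. Our order of choices makes this at most $\frac12$. Take $\mathcal T=\mathcal T_0(L\mathcal T_0)^{-1}$. Every step commutes with the isometries fixing $o$. ∎

### 5.4. The nonlinear equation

The error $e_R=\Delta U_R+U_R^q=(\Delta r-\frac{m-1}r)U_R'$ satisfies

$$\|e_R\|_{\mathcal Y}\le C\sup|r\Delta r-(m-1)|\,\frac{1+r}{R+r}\longrightarrow0.$$

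Let $\mathcal N(\phi)=(U_R+\phi)^q-U_R^q-P\phi$. Since $U_R\asymp(R+r)^{-a}$, the map $\mathcal N:\mathcal X\to\mathcal Y$ has Lipschitz constant $O(\delta)$ on the ball of small radius $\delta$.

Fix $\delta$ so that $U_R+\phi\ge U_R/2$ on this ball and $\mathcal T\mathcal N$ has Lipschitz constant at most $\frac14$. For large $R$, the map $\phi\mapsto-\mathcal T(e_R+\mathcal N(\phi))$ is a contraction of the ball. Its fixed point $\phi_0$ has $\|\phi_0\|_{\mathcal X}=o(1)$. Then $u=U_R+\phi_0$ solves (1), and is smooth by elliptic regularity. Since $u(o)\sim R^{-a}$, we obtain infinitely many solutions.

Now let $M$ be a model, so that $\phi_0$ is radial. Separation of variables gives a nonzero solution $Z=z(r)\theta_1\theta_2$ of $LZ=0$, regular at $o$. Since $r/\psi\to0$, the equation for $r^az$ has the same limiting coefficients as (14). Hence $Z\in\mathcal X$.

For small $t\ne0$, let $\phi_t$ be the fixed point of $\phi\mapsto tZ-\mathcal T(e_R+\mathcal N(\phi))$. Then $U_R+\phi_t$ solves (1), and

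$$\|\phi_t-\phi_0-tZ\|_{\mathcal X}\le\tfrac13\|tZ\|_{\mathcal X}.$$

The function $Z$ is odd in $\theta_1$, so the distance from $tZ$ to the radial functions is $\|tZ\|_{\mathcal X}$. Thus $\phi_t$ is not radial about $o$.

A solution that is radial about a point has its unique maximum there, by the minimum principle. Our solution is invariant under $\theta\mapsto-\theta$, so that point could only be $o$. This proves Theorem 3. ∎

## 6. Proof of Theorem 5

We find a solution near an Aubin–Talenti bubble centred away from the pole. Such concentration for nearly critical exponents is familiar on compact manifolds [MPV]. We truncate the nonlinearity in the spirit of [DF].

Write $p=q_S$, $q=p-\varepsilon$ and $s=|x|$ for $x\in\mathbb R^n$. The *bubbles* are the solutions $U_{\mu,\xi}=\mu^{-(n-2)/2}U_{1,0}((x-\xi)/\mu)$ of $-\Delta U=U^p$ on $\mathbb R^n$. Let $E_*=\int|\nabla U_{\mu,\xi}|^2=\int U_{\mu,\xi}^{p+1}$.

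### Step 1. The metric

Let $\omega\in C_c^\infty(0,\infty)$ satisfy $s\omega'\le(p+1)^{-2}$. Put

$$\varphi=\omega+n\int_0^s\frac{\omega(t)}t\,dt,\qquad \kappa=(1+s^2)^{\varepsilon^2/2},\qquad g_\varepsilon=e^{2\varepsilon\varphi}\big(ds^2+s^2\kappa^2g_{S^{n-1}}\big).$$

The function $\varphi$ is constant near $0$ and near $\infty$, and its Euclidean mean over $\{|x|<s\}$ is $\varphi-\omega$. For small $\varepsilon$, the metric $g_\varepsilon$ is a smooth model with $\psi'>0$ and $\psi'\sim c\,r^{\varepsilon^2}$.

Since $\kappa$ is increasing, we have, uniformly in $s$,

$$\Theta\le(n-1)(1+\varepsilon s\varphi'+\varepsilon^2)\,s^{-n}\!\int_0^st^{n-1}e^{n\varepsilon(\varphi(t)-\varphi(s))}dt=\frac{n-1}n(1+\varepsilon s\omega')+O(\varepsilon^2).$$

On the other hand, $\frac12+\frac1{q+1}\ge\frac{n-1}n+\frac\varepsilon{(p+1)^2}$. So (2) holds for small $\varepsilon$.

### Step 2. The choice of $\omega$

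The Euclidean Laplacian of $\varphi$ is

$$\Delta\varphi=\mathcal D\omega:=\omega''+\frac{2n-1}s\omega'+\frac{n(n-2)}{s^2}\omega.$$

Solve $\mathcal D\omega_0=1+(s-1)^2$ on a small interval $|s-1|\le2\sigma$, with $\omega_0(1)=\omega_0'(1)=-1$. Extend $\omega_0$ to a smooth nonincreasing function that vanishes near $0$ and is constant for $s\ge2$.

With the cutoff $\chi$ of Section 5, extended by zero to negative arguments, put

$$\omega=K\omega_0\cdot\big(1-\chi(K^{-2}\log s)\big).$$

For large $K$ we have $s\omega'\le C/K\le(p+1)^{-2}$ and $|\Delta\varphi|\le CK$. Define

$$\Gamma(\mu,\xi)=\frac{n-2}4\int U_{\mu,\xi}^2\,\Delta\varphi\,dx-c_*\log\mu,\qquad c_*=\frac{(n-2)E_*}{2(p+1)}.$$

Since $n\ge5$, we have $U_{1,0}\in L^2$. By dominated convergence, as $K\to\infty$,

$$\Gamma(tK^{-1/2},\xi)-\tfrac{c_*}2\log K\longrightarrow c\,t^2\big(1+(|\xi|-1)^2\big)-c_*\log t,\qquad c>0.$$

The convergence is uniform for $t$ in compact subsets of $(0,\infty)$ and $\big||\xi|-1\big|\le\sigma$. The limit is minimal exactly on a set $\{t=t_0,\ |\xi|=1\}$. So we can fix $K$ such that, on

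$$\mathcal B=\big\{t_0/2\le\mu\sqrt K\le2t_0,\ \big||\xi|-1\big|\le\sigma\big\},$$

all minimizers of $\Gamma$ are interior. Let $\mathcal K$ be the compact set of the corresponding bubbles.

Bubbles whose parameters leave every compact set tend to zero in $L^2(B_2)$, and a bubble is determined by its restriction to $B_2$. Hence there is $\delta>0$ such that every bubble within $L^2(B_2)$-distance $\delta$ of $\mathcal K$ has its parameters in $\mathcal B$.

### Step 3. A truncated functional

Let $W=C_0(1+s)^{5/2-n}$, with $C_0$ so large that all bubbles with parameters in $\mathcal B$ are at most $W/2$. Let $E_\varepsilon$ be the Dirichlet integral of $g_\varepsilon$. Let $\mathcal H_\varepsilon\subset D^{1,2}(\mathbb R^n)$ be the completion of $C_c^\infty$ in the norm $E_\varepsilon^{1/2}$. Put

$$\Phi_\varepsilon(u)=\int\!\!\int_0^{u_+}\min(t,W)^{p-\varepsilon}\,dt\,dV_{g_\varepsilon},\qquad I_\varepsilon=\frac{E_\varepsilon^2}{4E_*}-\Phi_\varepsilon.$$

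We have $p(n-\frac52)>n$. So for small $\varepsilon$, the integrand of $\Phi_\varepsilon$ with respect to $dx$ and its first two $\varepsilon$-derivatives are Lipschitz in $u$ with constant $C(1+s)^{-n}$. Also, $D^{1,2}(\mathbb R^n)$ embeds compactly in $L^1((1+s)^{-n}dx)$. Hence

$$\Phi_\varepsilon=\Phi_0+\varepsilon\dot\Phi+O(\varepsilon^2\|\nabla u\|_2),$$

where $\Phi_\varepsilon$ and $\dot\Phi$ are weakly sequentially continuous and bounded by $C\|\nabla u\|_2$.

Since $\kappa\ge1$, we have $E_\varepsilon(u)\ge\int(1+(n-2)\varepsilon\varphi)|\nabla u|^2dx$. Thus, on bounded subsets of $D^{1,2}(\mathbb R^n)$,

$$I_\varepsilon\ge I_0+\varepsilon\tilde\Gamma-C\varepsilon^2,\qquad\tilde\Gamma(u):=\frac{(n-2)E_0(u)}{2E_*}\int\varphi|\nabla u|^2dx-\dot\Phi(u). \tag{18}$$

For a fixed bubble, $I_\varepsilon=I_0+\varepsilon\tilde\Gamma+O(\varepsilon^2)$. For bubbles $U\le W$, the identities $\frac n{p+1}=\frac{n-2}2$ and $|\nabla U|^2-U^{p+1}=\frac12\Delta U^2$ give

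$$\tilde\Gamma(U)=\frac{n-2}4\int\varphi\,\Delta U^2+\frac1{p+1}\int U^{p+1}\log U+\text{const}=\Gamma(\mu,\xi)+\text{const}.$$

With $t=E_0(u)/E_*$, the sharp Sobolev inequality gives

$$I_0(u)\ge E_*\Big(\frac{t^2}4-\frac{t^{(p+1)/2}}{p+1}\Big).$$

Since $p<3$, the right side is minimal only at $t=1$. By the Aubin–Talenti classification of extremals, the minimizers of $I_0$ are exactly the bubbles lying below $W$.

### Step 4. The solution

The direct method gives a minimizer $u_\varepsilon$ of $I_\varepsilon$ on the weakly closed set

$$\{u\in\mathcal H_\varepsilon:\operatorname{dist}_{L^2(B_2)}(u,\mathcal K)\le\delta\}.$$

Comparison with some $U\in\mathcal K$ shows that $E_\varepsilon(u_\varepsilon)$ is bounded. By (18),

$$I_0(u_\varepsilon)+\varepsilon\tilde\Gamma(u_\varepsilon)\le\min I_0+\varepsilon\tilde\Gamma(U)+C\varepsilon^2. \tag{19}$$

So every weak limit $u_0$ as $\varepsilon\to0$ minimizes $I_0$. The norms converge, so the convergence is strong in $D^{1,2}(\mathbb R^n)$. By the choice of $\delta$, the limit $u_0$ is a bubble with parameters in $\mathcal B$. Inequality (19) also gives $\tilde\Gamma(u_0)\le\tilde\Gamma(U)$, so $u_0\in\mathcal K$.

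The constraint is therefore inactive for small $\varepsilon$, and

$$-\lambda_\varepsilon\Delta_{g_\varepsilon}u_\varepsilon=\min\big((u_\varepsilon)_+,W\big)^q\le C(1+s)^{-n},\qquad\lambda_\varepsilon=E_\varepsilon(u_\varepsilon)/E_*\ge\tfrac12.$$

It remains to remove the truncation. On radial functions,

$$\Delta_{g_\varepsilon}=e^{-2\varepsilon\varphi}\Big(\partial_s^2+\frac{n-1+O(\varepsilon)}s\,\partial_s\Big).$$

So $W_1=(1+s^2)^{-(n-9/4)/2}$ satisfies $-\Delta_{g_\varepsilon}W_1\ge c(1+s)^{-n}$ for small $\varepsilon$. As an element of $\mathcal H_\varepsilon$, the function $\lambda_\varepsilon u_\varepsilon$ is the Green potential of its right-hand side. Hence $0\le u_\varepsilon\le CW_1$, and so $u_\varepsilon<W$ outside a ball independent of $\varepsilon$.

On that ball, elliptic estimates show that $u_\varepsilon$ approaches $\mathcal K$ uniformly, and the elements of $\mathcal K$ are at most $W/2$. Thus $u_\varepsilon<W$ everywhere for small $\varepsilon$. The strong maximum principle gives $u_\varepsilon>0$. Therefore $\lambda_\varepsilon^{-1/(q-1)}u_\varepsilon$ is a finite-energy solution of (1). ∎
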